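\documentclass[10pt]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\bd}{{\text{\rm Bd}\,}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\con}{\mathbf{Con}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ret}{\operatorname{Ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A converse for folds in complexes of graph homomorphisms]
{A converse for folds on both sides in complexes of graph homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kozlov proved that folds in either parameter preserve the simple
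homotopy type of Lov\'asz' complexes $\thom(-,-)$. We prove the
converse. Unless $G$ and $G'$ fold onto isomorphic graphs, the Euler
characteristics of $\thom(G,H)$ and $\thom(G',H)$ differ for some
subgraph $H$ of $G$ or $G'$, and the same holds in the other parameter.

In the first parameter we show more: every fold invariant functor on
connected graphs agrees with some $\thom(-,H)$, on any finite set of
graphs and in any finite range of dimensions. Consequently any single
Betti number of the complexes $\thom(G,-)$ determines $G$ up to folds.
We also show that Kozlov's collapse can be performed on $\thom(G,H)$
itself, without passing to the barycentric subdivision.
\end{abstract}

\maketitle

\section{Introduction.}

To graphs $G$ and $H$ Lov\'asz attached a polyhedral complex
$\thom(G,H)$, whose vertices are the homomorphisms from $G$ to $H$. Its
topology obstructs graph colorings, see \cite{BK1,BK2}. A basic tool
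for computing this topology is the {\it fold}: the deletion of a vertex
whose neighborhood is contained in that of another vertex.

Babson and Kozlov, \cite{BK1}, showed that a fold in the first parameter
preserves the homotopy type; for the second parameter see Csorba and
Dochtermann, \cite{Cs1,Do1}. Kozlov, \cite{Ko1}, proved the sharper
statement which we call the {\it fold theorem}: if $G-v$ is a fold of
$G$, then there are collapses from $\thom(H,G)$ to $\thom(H,G-v)$, and
from the barycentric subdivision of $\thom(G,H)$ to that of
$\thom(G-v,H)$. The deformations of the barycentric subdivisions were
refined in \cite{Ko2,FL,Ma}.

The closest result in the opposite direction is due to Dochtermann,
\cite{Do1}, see also Matsushita, \cite{Ma}: if {\it one fixed
homomorphism} $G\ra G'$ induces homotopy equivalences of $\thom$
complexes for all $H$, in either parameter, then $G$ and $G'$ fold onto
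isomorphic graphs. This is a Yoneda type argument, and it does not apply
when the complexes are only abstractly homotopy equivalent. It is also
known that, for one connected graph $G$ with an edge, every finite
homotopy type occurs as $\thom(G,H)$, see \cite{Do2}, and
\cite{Cs2,DS} for equivariant results.

In this paper we turn the fold theorem into an equivalence,
Theorem~\ref{main}. No map between $G$ and $G'$ is assumed. On either
side it is enough to compare Euler characteristics, and to let $H$ run
over the subgraphs of $G$ and $G'$. The reason is the identity
\[\det\big(\chi(\thom(G,H))\big)_{G,H\in\cs}=\prod_{G\in\cs}|\aut(G)|\]
of Theorem~\ref{det}. Here $\cs$ can be, for instance, the family of
all graphs with at most $n$ vertices which admit no fold.

In the first parameter we go further, and show in Theorem~\ref{rep} that
fold invariance is the only constraint on the functors $\thom(-,H)$
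which can be seen on finitely many connected graphs in finitely many
dimensions. It follows that the complexes $\thom(G_i,H)$ for several
graphs $G_i$ can be prescribed independently, up to any dimension. It
also follows that each single Betti number of $\thom(G,-)$, for example
the number of components, determines $G$ up to folds. We do not know
whether this last statement holds in the second parameter.

We also strengthen the fold theorem itself. By Theorem~\ref{coll}, any
sequence of folds from $G$ to $G'$ gives a collapse of the unsubdivided
complex $\thom(G,H)$ onto a subdivision of $\thom(G',H)$.

\section{Order preserving maps.}

All posets are finite, and topological terms applied to a poset refer to
its order complex. We write $\cp(X)$ for the face poset of a polyhedral
complex $X$, $\bd X$ for its barycentric subdivision, and $\chi(X)$ for
its Euler characteristic, with $\chi(\emptyset)=0$.

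Let $k\geq0$. We call a map a {\it $k$-isomorphism} if it induces a
bijection on $\pi_0$, and isomorphisms on $\pi_1,\dots,\pi_k$ at every
base point. Spaces connected by a zigzag of $k$-isomorphisms have the
same {\it $k$-type}; their homology groups agree in degrees at most $k$.
We use three standard facts.

\vskip5pt

\nin (P1) Order preserving maps $\varphi,\psi:P\ra Q$ with
$\varphi\leq\psi$ are homotopic, \cite{Qu}. In particular, an ascending
or descending closure operator is a homotopy equivalence onto its image.

\vskip5pt

\nin (P2) Let $\varphi:P\ra Q$ be order preserving. If all the fibers
$\varphi^{-1}(Q_{\leq q})$ are contractible, then $\varphi$ is a homotopy
equivalence. If they are all $k$-connected, then $\varphi$ is a
$k$-isomorphism. See \cite{Qu,Bj,Ba}.

\vskip5pt

\nin (P3) Let $D$ be a contravariant functor from a poset $Q$ to posets,
with structure maps written $s\mapsto s|_q$. Let $\int_QD$ be the poset
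of pairs $(q,s)$, $s\in D(q)$, where $(q,s)\leq(q',s')$ means $q\leq q'$
and $s\leq s'|_q$. A natural transformation $D\ra D'$ which consists of
homotopy equivalences induces a homotopy equivalence
$\int_QD\ra\int_QD'$. This holds because $\int_QD$ is naturally
equivalent to the homotopy colimit of $D$, by Thomason's theorem,
\cite{Th}.

\vskip5pt

For a finite set $V$, let $Q_N(V)$ be the poset of all functions $\eta$
from $V$ to the nonempty subsets of $[N]=\{1,\dots,N\}$, ordered by
pointwise inclusion. It is the face poset of a product of simplices, and
$\dim\eta=\sum_x(|\eta(x)|-1)$. For any set-valued function $\eta$ we put
\[S_a(\eta)=\{x\,|\,a\in\eta(x)\}.\]
A simplicial complex with vertex set $V$ is understood to contain
$\emptyset$ and all singletons.

\begin{lm}\label{labels}
Let $\Sigma$ be a simplicial complex with vertex set $V$, where
$1\leq|V|\leq N$. Then
$Q_\Sigma=\{\eta\in Q_N(V)\,|\,S_a(\eta)\in\Sigma\text{ for all }a\in[N]\}$
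is $(N-|V|-1)$-connected.
\end{lm}

\pr The poset $Q_\Sigma$ is a lower ideal, so it is the face poset of a
subcomplex. We use induction on $n=|V|$. For $n=1$ this subcomplex is a
simplex. Let $n\geq2$, and let $\Sigma'$ be obtained by deleting a vertex
$x$. For $\theta\in Q_{\Sigma'}$ put
$A(\theta)=\{a\,|\,S_a(\theta)\cup\{x\}\in\Sigma\}$, and note that
$\theta\leq\theta'$ implies $A(\theta)\supseteq A(\theta')$. The poset
$Q_\Sigma$ consists of the pairs $(\theta,\sigma)$ with
$\emptyset\neq\sigma\subseteq A(\theta)$. It projects onto the lower
ideal $J=\{\theta\,|\,A(\theta)\neq\emptyset\}$ of $Q_{\Sigma'}$. The
fiber over $J_{\leq\theta_0}$ is contractible by (P1), since in it
\[(\theta,\sigma)\leq(\theta,\sigma\cup A(\theta_0))\geq
(\theta,A(\theta_0))\leq(\theta_0,A(\theta_0)).\]
Hence $Q_\Sigma\simeq J$ by (P2). A cell $\theta$ of dimension at most
$N-n$ uses at most $N-1$ elements of $[N]$, and an unused element lies in
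$A(\theta)$. So $J$ contains the $(N-n)$-skeleton of $Q_{\Sigma'}$. As
$Q_{\Sigma'}$ is $(N-n)$-connected by induction, $J$ is
$(N-n-1)$-connected. \qed

\section{$\thom$ complexes and folds.}

A graph $G$ consists of a finite nonempty set $V(G)$ and a symmetric
relation $E(G)\subseteq V(G)\times V(G)$. Loops are allowed and count as
edges. We write $\cn(v)$, or $\cn_G(v)$, for the set of neighbors of $v$.

\begin{df}
If $\cn(v)\subseteq\cn(u)$ for some $u\neq v$, then $G-v$ is a
{\bf fold} of $G$. We say that $G$ {\bf folds onto} $G'$ if a possibly
empty sequence of folds leads from $G$ to $G'$. A graph which has no fold
is called {\bf stiff}.
\end{df}

Every graph folds onto a stiff one. A fold comes with the inclusion
$i:G-v\ra G$ and with the {\it folding homomorphism} $f:G\ra G-v$, which
sends $v$ to $u$ and satisfies $f\circ i=\id$.

The cells of the product of simplices
$C(G,H)=\prod_{x\in V(G)}\Delta^{V(H)}$ are the functions $\eta$ from
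$V(G)$ to the nonempty subsets of $V(H)$. For such a cell put
\[E(\eta)=\bigcup_{(x,y)\in E(G)}\eta(x)\times\eta(y).\]

\begin{df}
$\thom(G,H)$ is the subcomplex of $C(G,H)$ formed by the cells $\eta$
with $E(\eta)\subseteq E(H)$.
\end{df}

Composition with homomorphisms makes $\cp(\thom(G,H))$ a functor to
posets, contravariant in $G$ and covariant in $H$. We have
$\thom(G\sqcup G',H)=\thom(G,H)\times\thom(G',H)$.

\begin{thm}\label{kozlov} {\rm(Kozlov, \cite[Theorem 3.3]{Ko1}).}
For every fold $G-v$ of $G$ and every graph $H$, the complex $\thom(H,G)$
collapses onto $\thom(H,G-v)$, and $\bd\thom(G,H)$ collapses onto a copy
of $\bd\thom(G-v,H)$.
\end{thm}

The barycentric subdivision enters because the diagonal of a product of
simplices is not a subcomplex. We avoid it by using the classical
Alexander--Whitney approximation of the diagonal.

\begin{thm}\label{coll}
If $G$ folds onto $G'$, then for every graph $H$ the complex $\thom(G,H)$
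collapses onto a subcomplex which is isomorphic to a polyhedral
subdivision of $\thom(G',H)$.
\end{thm}

\pr Let $G=G_0,G_1,\dots,G_t=G'$ be the sequence of folds. For
$x\in V(G_j)$, let the {\it block} $B_j(x)$ be the preimage of $x$ under
the composition $G\ra G_j$ of the folding homomorphisms. We order each
block linearly, by induction: if $G_{j+1}=G_j-v$ and $v$ is sent to $u$,
then $B_{j+1}(u)$ is $B_j(u)$ followed by $B_j(v)$, and the other blocks
do not change. Fix also a linear order on $V(H)$.

For a cell $\eta$ of $C(G,H)$ put $\eta_j(x)=\bigcup_{y\in B_j(x)}\eta(y)$.
Let $Z_j$ be the subcomplex of all $\eta$ such that
\begin{enumerate}
\item[(1)] $\eta_j$ is a cell of $\thom(G_j,H)$;
\item[(2)] $\max\eta(y)\leq\min\eta(y')$ whenever $y$ precedes $y'$ in
some block $B_j(x)$.
\end{enumerate}
Then $Z_0=\thom(G,H)$. Also $Z_{j+1}\subseteq Z_j$, since
$\eta_j\leq\eta_{j+1}\circ f$.

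View a point of $C(G,H)$ as a family $(p_y)$ of probability measures on
$V(H)$. Averaging over each block $B_t(x)$ is an affine map
$C(G,H)\ra C(G',H)$ which sends the open cell $\eta$ into the open cell
$\eta_t$. Given $b\geq1$, a probability measure on $V(H)$ is the average
of exactly one sequence $p_1,\dots,p_b$ of probability measures with
$\max\operatorname{supp}p_l\leq\min\operatorname{supp}p_{l+1}$ for all
$l$: one has to cut it into $b$ consecutive parts of equal mass. So
averaging is a bijection $Z_t\ra\thom(G',H)$, and it identifies $Z_t$
with a subdivision.

It remains to collapse $Z_j$ onto $Z_{j+1}$. Let $u,v$ be as above. For
$\eta\in Z_j$ put $m=\max\eta_j(u)$, and let $\hat\eta$ be obtained by
deleting $m$ from $\eta(y)$ for all $y\in B_j(v)$. Note that $\hat\eta$
determines $m$. The cell $\eta$ lies in $Z_{j+1}$ if and only if
$\eta_{j+1}$ is a cell of $\thom(G_{j+1},H)$ and $\eta_j(v)$ has no
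element smaller than $m$. This condition depends only on $\hat\eta$, and
it holds if $\eta_j(v)=\{m\}$.

Let $\eta\in Z_j\setminus Z_{j+1}$. Let $z$ be the last vertex of
$B_j(v)$ such that $\eta(z)$ has an element smaller than $m$. If there is
no such vertex, let $z$ be the first vertex of $B_j(v)$ such that
$\eta(z)$ has an element larger than $m$. Again $z$ depends only on
$\hat\eta$. Deleting $m$ from $\eta(z)$ leaves a nonempty set, so it
gives a cell of $Z_j$. Adding $m$ to $\eta(z)$ preserves (1), because
$\cn(v)\subseteq\cn(u)$ in $G_j$; if $v$ has a loop, this inclusion also
forces $u$ to be adjacent to $v$ and to itself. It preserves (2) as well.
In the first case $\min\eta(z)$ is unchanged, and the later sets of the
block have minimum at least $m$. In the second case $\max\eta(z)$ is
unchanged, and the earlier sets are equal to $\{m\}$.

Thus the cells of $Z_j\setminus Z_{j+1}$ split into pairs
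$(\alpha,\beta)$, where $\beta$ arises by adding $m$ to $\alpha(z)$. We
remove the pairs in decreasing lexicographic order of the triples
\[\Big(\sum_{y\notin B_j(v)}|\hat\alpha(y)|,\
\sum_{y\in B_j(v)}|\hat\alpha(y)|,\ \dim\alpha\Big).\]
Let $\eta>\alpha$ be a cell of $Z_j$ other than $\beta$. It is not in the
subcomplex $Z_{j+1}$, so it belongs to a pair $(\alpha',\beta')$. If
$\eta$ and $\alpha$ differ outside $B_j(v)$, then the first entry is
larger for $\alpha'$ than for $\alpha$. Otherwise they have the same $m$,
and if $\hat\eta\neq\hat\alpha$, then the second entry is larger. If
$\hat\eta=\hat\alpha$, then they also have the same $z$, so
$\alpha'>\alpha$ and the third entry is larger. Hence $\eta$ is removed
before $\alpha$, and each removal is an elementary collapse. \qed

\begin{rem}
One cannot expect to arrive at $\thom(G',H)$ unsubdivided. The path $L_3$
on three vertices folds onto $K_2$, and $\thom(K_2,K_3)$ is a hexagon.
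The complex $\thom(L_3,K_3)$ consists of three squares, joined in a ring
by three edges attached at opposite corners. Its noncontractible cycles
have at least nine edges.
\end{rem}

\section{Euler characteristics.}

Lov\'asz, \cite{Lo1}, proved that homomorphism numbers determine a graph.
His method, see also \cite[Chapter 5]{Lo2}, makes the matrix of these
numbers triangular by inclusion--exclusion, the graphs being ordered by
size. We follow this method. A different order is needed, since a cell of
$\thom(G,F)$ can cover all edges of a graph $F$ which is much larger
than~$G$.

For $S\subseteq V(G)$ put $\cn_G(S)=\bigcup_{x\in S}\cn_G(x)$. Let
$\cu(G)$ be the family of all sets $\cn_G(S)$, including the empty one,
and let $\lambda(G)=|\cu(G)|$.

\begin{lm}\label{onto}
Let $G$ and $F$ be stiff graphs with $\lambda(G)\leq\lambda(F)$. The
cells $\eta$ of $\thom(G,F)$ with $E(\eta)=E(F)$ are exactly the vertices
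given by the isomorphisms $G\ra F$.
\end{lm}

\pr Isomorphisms clearly have this property. Conversely, assume
$E(\eta)=E(F)$ and write $S_a=S_a(\eta)$. Then $(a,b)\in E(F)$ if and
only if $S_b$ meets $\cn_G(S_a)$. For $A\in\cu(G)$ put
$\rho(A)=\{b\in V(F)\,|\,S_b\cap A\neq\emptyset\}$. For every
$W\subseteq V(F)$ we get
\[\rho\Big(\cn_G\Big(\bigcup_{a\in W}S_a\Big)\Big)=\cn_F(W).\]
So the image of $\rho$ contains $\cu(F)$. Since
$\lambda(G)\leq\lambda(F)$, the map $\rho$ is a bijection from $\cu(G)$
to $\cu(F)$. It preserves unions, hence it is an isomorphism of posets.

If $\lambda(G)=\lambda(F)=1$, then both graphs are edgeless. Being stiff,
they are single vertices, and there is nothing to prove. Otherwise, by
stiffness, in each of the two graphs the neighborhoods of the vertices
are nonempty and pairwise incomparable. They are therefore exactly the
minimal nonempty members of $\cu(G)$ and of $\cu(F)$. Thus there is a
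bijection $\varphi:V(F)\ra V(G)$ with
\[\cn_G(\varphi(a))=\rho^{-1}(\cn_F(a))=\cn_G(S_a).\]
The set $S_a$ is then nonempty, and each $x\in S_a$ satisfies
$\cn_G(x)\subseteq\cn_G(\varphi(a))$. Since $G$ is stiff,
$S_a=\{\varphi(a)\}$. So $\eta$ is the vertex $\varphi^{-1}$, which is an
isomorphism because $E(\eta)=E(F)$. \qed

\begin{thm}\label{det}
Let $\cs$ be a finite family of pairwise nonisomorphic stiff graphs which
contains, up to isomorphism, every stiff subgraph of each of its members.
Then
\[\det\big(\chi(\thom(G,H))\big)_{G,H\in\cs}=\prod_{G\in\cs}|\aut(G)|.\]
\end{thm}

\pr Let $\|H\|$ be the number of undirected edges of $H$. For $G,F\in\cs$
put
\[e(G,F)=\sum_H(-1)^{\|F\|-\|H\|}\chi(\thom(G,H)),\]
where $H$ runs over the spanning subgraphs of $F$. Each $H\neq F$ folds
onto a copy of a member of $\cs$ with fewer edges than $F$, and by
Theorem~\ref{kozlov} this does not change $\chi(\thom(G,H))$. Hence the
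matrix $(e(G,F))$ is our matrix multiplied on the right by a matrix which
is unitriangular when $\cs$ is ordered by the number of edges. So the two
determinants are equal.

A cell $\eta$ of $\thom(G,F)$ lies in $\thom(G,H)$ if and only if
$E(\eta)\subseteq E(H)$. Its contributions to $e(G,F)$ cancel unless
$E(\eta)=E(F)$, and therefore
\[e(G,F)=\sum_{\eta:\,E(\eta)=E(F)}(-1)^{\dim\eta}.\]
By Lemma~\ref{onto} we have $e(G,G)=|\aut(G)|$, and $e(G,F)=0$ if
$G\neq F$ and $\lambda(G)\leq\lambda(F)$. Ordering $\cs$ by $\lambda$
makes $(e(G,F))$ triangular, and the formula follows. \qed

\begin{rem}
Consider the rational valued invariants of graphs with at most $n$
vertices which are unchanged by folds. By Theorem~\ref{det} the functions
$\chi(\thom(-,H))$, with $H$ stiff on at most $n$ vertices, form a basis
of this vector space. So do the functions $\chi(\thom(H,-))$.
\end{rem}

\section{Fold invariant functors.}

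Let $\con$ be the category of connected graphs with at least one edge and
of all homomorphisms between them. It is closed under folds. Let $\con_n$
be the full subcategory of graphs with at most $n$ vertices.

\begin{df}
A contravariant functor $\Phi$ from $\con$ to finite posets is
{\bf fold invariant} if $\Phi(i)$ is a homotopy equivalence for the
inclusion $i$ of every fold.
\end{df}

Since $f\circ i=\id$, such a functor also takes folding homomorphisms to
homotopy equivalences. The functors $\cp(\thom(-,H))$ are fold invariant;
this is part of \cite[Theorem 3.3]{Ko1}. In a finite range there are no
other examples.

\begin{thm}\label{rep}
A contravariant functor $\Phi$ from $\con$ to finite posets is fold
invariant if and only if for all $n\geq1$ and $k\geq0$ there is a graph
$H$ such that, on $\con_n$, the functors $\cp(\thom(-,H))$ and $\Phi$ are
connected by a zigzag of natural $k$-isomorphisms.
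\end{thm}

We first realize certain homotopy colimits of $\thom$ complexes. The
underlying idea, to make a parameter space so fine that a small connected
graph sees only a contractible part of it, is taken from \cite{Do2,DS}.

\begin{lm}\label{glue}
Let $P$ be a poset, and let $F_c$, $c\in P$, be subgraphs of a graph $K$,
with $F_c\subseteq F_{c'}$ for $c\leq c'$. Put
\[R(G)=\{(\eta,c)\in\cp(\thom(G,K))\times P\,|\,E(\eta)\subseteq E(F_c)\}.\]
For every $n$ there is a graph $H$ such that, on $\con_n$, the functors
$\cp(\thom(-,H))$ and $R$ are connected by a zigzag of natural homotopy
equivalences.
\end{lm}

\pr If $P$ is empty, take an edgeless $H$. Otherwise let $L=n+2$. The
vertices of $H$ are the pairs $(a,w)$, where $a\in V(K)$, and
$w:P\ra\{0,\dots,L\}$ is a function which takes the value $L$ and whose
support is a chain. We let $(a,w)$ and $(a',w')$ be adjacent if
$|w(c)-w'(c)|\leq1$ for all $c$, and $(a,a')\in E(F_c)$ whenever
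$w(c)+w'(c)>0$. The projection $p:H\ra K$ is a homomorphism.

Let $G\in\con_n$ and let $\theta$ be a cell of $\thom(G,H)$. Call $c$ a
{\it peak} of $\theta$ if $w(c)=L$ for some $(a,w)$ occurring in
$\theta$. Any two vertices of $G$, equal or not, are joined by a walk of
positive length at most $n+1$. Hence the same is true in $H$ for any two
vertices occurring in $\theta$. It follows that $w(c)>0$ for every peak
$c$ and every $(a,w)$ occurring in $\theta$. So the peaks form a nonempty
chain. Its largest element $c(\theta)$ is an order preserving function of
$\theta$, and $E(p\theta)\subseteq E(F_{c(\theta)})$.

Put $M(G)=\{(\theta,c)\in\cp(\thom(G,H))\times P\,|\,c(\theta)\leq c\}$.
This is a functor, since for $\varphi:G'\ra G$ the peaks of
$\theta\circ\varphi$ are peaks of $\theta$. We have natural maps
\[\cp(\thom(G,H))\longleftarrow M(G)\longrightarrow R(G),\]
which send $(\theta,c)$ to $\theta$ and to $(p\theta,c)$. By (P1) the
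first one has the homotopy inverse $\theta\mapsto(\theta,c(\theta))$. So
it is enough to show that $\theta\mapsto(p\theta,c(\theta))$ is a homotopy
equivalence. By (P2) we only need to contract, for each
$(\eta,c)\in R(G)$, the poset
\[Y=\{\theta\,|\,p\theta\leq\eta,\ c(\theta)\leq c\}.\]

For $s=0,\dots,3L$ and $(a,w)$ occurring in some $\theta\in Y$, put
$g_s(a,w)=(a,w_s)$, where
\[w_s(d)=\begin{cases}
\min(w(d),\max(L-s,0)),&\text{if }d\not\leq c;\\
\max(w(d),\min(s-L,L)),&\text{if }d=c;\\
\min(w(d),3L-s),&\text{if }d<c.
\end{cases}\]
This is a vertex of $H$. Indeed, $w$ takes the value $L$ only on
$P_{\leq c}$, so $w_s$ keeps that value for $s\leq2L$, while $w_s(c)=L$
for $s\geq2L$. The support of $w_s$ lies in $\operatorname{supp}w$ for
$s\leq L$, and in the chain
$(\operatorname{supp}w\cap P_{\leq c})\cup\{c\}$ for $s\geq L$.

Let $(x,y)\in E(G)$, $(a,w)\in\theta(x)$, $(a',w')\in\theta(y)$, and
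$|s-s'|\leq1$. Then $w_s$ and $w'_{s'}$ differ by at most $1$ everywhere.
The only element which can be new in their supports is $c$, and
$(a,a')\in E(\eta)\subseteq E(F_c)$. So $g_s(a,w)$ and $g_{s'}(a',w')$
are adjacent. Consequently $g_s\theta$ and the pointwise union
$g_s\theta\cup g_{s+1}\theta$ are cells. They have no new peak other than
$c$, so they lie in $Y$. By (P1) the identity $g_0$ of $Y$ is homotopic to
$g_{3L}$. Finally, $g_{3L}\theta(x)=p\theta(x)\times\{w^c\}$, where $w^c$
is equal to $L$ at $c$ and to $0$ elsewhere. Hence $g_{3L}$ is bounded
above by the constant map whose value is the cell
$x\mapsto\eta(x)\times\{w^c\}$ of $Y$, and $Y$ is contractible. \qed

\vskip5pt

\nin{\bf Proof of Theorem~\ref{rep}.} If the zigzags exist, then for each
fold $\Phi(i)$ is a $k$-isomorphism for all $k$. It is then a homotopy
equivalence by Whitehead's theorem.

Conversely, let $\Phi$ be fold invariant. Put $N=n+k+1$, and let $K$ be
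the graph on $[N]$ with all edges and all loops. For $G\in\con_n$ write
$Q=Q_N(V(G))=\cp(\thom(G,K))$. Say that two subsets $S,S'$ of $V(G)$
{\it touch} if $S\times S'$ meets $E(G)$. For a simplicial complex
$\Sigma$ with vertex set $V(G)$, let $G_\Sigma$ be the graph of nonempty
faces of $\Sigma$, two faces being adjacent if they touch. It contains
$G$ as the subgraph of singletons. To $\eta\in Q$ we attach three graphs:
\begin{itemize}
\item $G_{\Sigma(\eta)}$, where $\Sigma(\eta)$ consists of all subsets of
the sets $S_a(\eta)$, $a\in[N]$;
\item $D(\eta)$, whose vertices are the pairs $(a,S)$ with
$\emptyset\neq S\subseteq S_a(\eta)$, two pairs being adjacent if their
second entries touch;
\item $I(\eta)$, the subgraph of $K$ with vertex set $\bigcup_x\eta(x)$
and edge set $E(\eta)$.
\end{itemize}
All three grow with $\eta$. The two coordinate projections are surjective
homomorphisms
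\begin{equation}\label{span}
I(\eta)\longleftarrow D(\eta)\longrightarrow G_{\Sigma(\eta)},
\end{equation}
and they commute with the inclusions for $\eta\leq\eta'$. The three
graphs lie in $\con$: each vertex of $G_\Sigma$ is adjacent to a vertex
of $G$, the graph $D(\eta)$ arises from $G_{\Sigma(\eta)}$ by duplicating
vertices, and $I(\eta)$ is its image.

Up to isomorphism, both maps in \eqref{span} are compositions of folding
homomorphisms. For the right one this holds because pairs with the same
second entry have the same neighbors. For the left one, we have
$\cn((a,S))\subseteq\cn((a,S_a(\eta)))$, and the vertices $(a,S_a(\eta))$
induce a subgraph which is mapped isomorphically onto $I(\eta)$. So
$\Phi$ takes both maps to homotopy equivalences.

Let $\mathcal F$ be the poset of those subgraphs of $K$ which lie in
$\con$. Apply Lemma~\ref{glue} to $P=\int_{\mathcal F}\Phi$ and
$F_{(F,s)}=F$. It provides the graph $H$, and it remains to compare
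$\Phi$ with
\[R(G)=\{(\eta,F,s)\,|\,\eta\in Q,\ I(\eta)\subseteq F\in\mathcal F,\
s\in\Phi(F)\}.\]
Consider the zigzag
\[R(G)\stackrel{\alpha}{\ra}\int_Q\Phi(I(\eta))
\stackrel{\beta}{\ra}\int_Q\Phi(D(\eta))
\stackrel{\gamma}{\leftarrow}\int_Q\Phi(G_{\Sigma(\eta)})
\stackrel{\delta}{\ra}\Phi(G).\]
Here $\alpha(\eta,F,s)=(\eta,s|_{I(\eta)})$, the maps $\beta$ and
$\gamma$ are induced by \eqref{span}, and $\delta(\eta,s)=s|_G$.

This zigzag is natural in $G$. Indeed, a homomorphism $\varphi:G'\ra G$
gives the commutative diagram
\[\begin{CD}
I(\eta\varphi)@<<<D(\eta\varphi)@>>>G'_{\Sigma(\eta\varphi)}@<<<G'\\
@VVV @VVV @VVV @VV{\varphi}V\\
I(\eta)@<<<D(\eta)@>>>G_{\Sigma(\eta)}@<<<G,
\end{CD}\]
whose first three vertical maps are the inclusion,
$(a,S)\mapsto(a,\varphi(S))$, and $S\mapsto\varphi(S)$. These maps are
compatible with enlarging $\eta$ and with composition. On each of the
three middle posets, $\varphi$ acts by sending $\eta$ to $\eta\varphi$
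and pulling $s$ back along the corresponding vertical map.

By (P1), $\alpha$ has the homotopy inverse
$(\eta,s)\mapsto(\eta,I(\eta),s)$. By (P3), $\beta$ and $\gamma$ are
homotopy equivalences. To treat $\delta$, let $\mathcal K$ be the poset
of all simplicial complexes with vertex set $V(G)$, and factor $\delta$ as
\[\int_Q\Phi(G_{\Sigma(\eta)})\longrightarrow
\int_{\mathcal K}\Phi(G_\Sigma)\longrightarrow\Phi(G),\qquad
(\eta,s)\mapsto(\Sigma(\eta),s)\mapsto s|_G.\]
The least element $\Sigma_0$ of $\mathcal K$ has $G_{\Sigma_0}=G$. So the
second map is the descending closure operator
$(\Sigma,s)\mapsto(\Sigma_0,s|_G)$, and it is a homotopy equivalence. The
fiber of the first map below $(\Sigma,s_0)$ consists of the pairs
$(\eta,s)$ with $\eta\in Q_\Sigma$ and $s\leq s_0|_{G_{\Sigma(\eta)}}$.
On it, $(\eta,s)\mapsto(\eta,s_0|_{G_{\Sigma(\eta)}})$ is an ascending
closure operator with image isomorphic to $Q_\Sigma$. By
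Lemma~\ref{labels} this image is $k$-connected. Hence $\delta$ is a
$k$-isomorphism by (P2). \qed

\begin{rem}\label{loopless}
If only loopless graphs $G$ are of interest, then $H$ can be taken
loopless.
\end{rem}

Indeed, redefine $\Phi$ to be empty on graphs with a loop. Such graphs
map only to graphs with a loop, so the result is again a functor. It is
fold invariant, because $G$ and $G-v$ map to each other. For the graph
$H$ obtained from it, the $\thom$ complex from a single looped vertex to
$H$ is empty.

\section{The converse of the fold theorem.}

Call a homomorphism $r:F\ra G$ a {\it retraction} if $r\circ s=\id$ for
some homomorphism $s:G\ra F$. If there is one, then $G$ is a
{\it retract} of $F$. In that case either $G$ has fewer vertices than
$F$, or $r$ is an isomorphism.

\begin{lm}\label{detect}
Let $G\in\con$ be stiff, and let $X$ be a nonempty finite simplicial
complex. There is a fold invariant functor $\Phi_{G,X}$ with nonempty
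values, such that $\Phi_{G,X}(G)=\cp(X)$, and $\Phi_{G,X}(F)$ is a point
whenever $G$ is not a retract of $F$.
\end{lm}

\pr Following \cite{Do1}, call two homomorphisms {\it homotopic} if they
lie in the same component of the $\thom$ complex. This relation is
preserved by composition on either side. For a fold, $i\circ f$ and the
identity are homotopic, being the ends of an edge.

If a cell $\eta$ of $\thom(G,G)$ contains the identity and $u\in\eta(v)$,
then $\cn(v)\subseteq\cn(u)$, so $u=v$. Thus the identity of $G$ is
homotopic only to itself. It follows that a homomorphism homotopic to a
retraction $F\ra G$ is itself a retraction. Let $\ret(F)$ be the set of
retractions $F\ra G$, taken up to homotopy and up to composition with
automorphisms of $G$. The set $\ret(G)$ has one element.

Fix a vertex of $X$ as a base point. Let $\Phi_{G,X}(F)$ be the wedge of
copies of $\cp(X)$ indexed by $\ret(F)$, the empty wedge being a point.
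For $\varphi:F'\ra F$, map the copy $[r]$ identically onto the copy
$[r\varphi]$ if $r\varphi$ is a retraction, and to the base point
otherwise. This defines a functor, because if $r\varphi\psi$ is a
retraction, then so is $r\varphi$. Homotopic homomorphisms induce equal
maps, so folds induce isomorphisms. \qed

\begin{thm}\label{indep}
Let $G_1,\dots,G_r\in\con$ be stiff graphs, none of which is a retract of
another. For any nonempty finite simplicial complexes $X_1,\dots,X_r$ and
any $k$, there is a graph $H$ such that $\thom(G_j,H)$ has the $k$-type
of $X_j$ for all $j$. If all $G_j$ are loopless, then $H$ can be taken
loopless.
\end{thm}

\pr Apply Theorem~\ref{rep} and Remark~\ref{loopless} to the product of
the functors $\Phi_{G_j,X_j}$. \qed

\vskip5pt

The hypothesis on retracts is necessary: if $G$ is a retract of $F$, then
$\thom(G,H)$ is a retract of $\thom(F,H)$. We can now prove the main
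result.

\begin{thm}\label{main}
Let $G$ and $G'$ be graphs, and fix an integer $d\geq0$. The following
are equivalent.
\begin{enumerate}
\item[(a)] $G$ and $G'$ fold onto isomorphic graphs.
\item[(b)] $\thom(G,H)$ and $\thom(G',H)$ have the same simple homotopy
type for all $H$.
\item[(c)] $\thom(H,G)$ and $\thom(H,G')$ have the same simple homotopy
type for all $H$.
\item[(d)] $\chi(\thom(G,H))=\chi(\thom(G',H))$ for all subgraphs $H$ of
$G$ and of $G'$.
\item[(e)] $\chi(\thom(H,G))=\chi(\thom(H,G'))$ for all subgraphs $H$ of
$G$ and of $G'$.
\item[(f)] $\thom(G,H)$ and $\thom(G',H)$ have the same $d$-th Betti
number for all $H$.
\end{enumerate}
Let $\tau$ be any invariant of $k$-types, for some $k$, which is not
constant on nonempty finite complexes. If $G,G'\in\con$, then these
conditions are also equivalent to
\begin{enumerate}
\item[(g)] $\tau(\thom(G,H))=\tau(\thom(G',H))$ for all $H$.
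\end{enumerate}
If $G$ and $G'$ are loopless, then loopless $H$ suffice in {\rm(f)} and
{\rm(g)}.
\end{thm}

\pr By Theorem~\ref{kozlov}, (a) implies all the other conditions. By the
same theorem, for the converse we may assume that $G$ and $G'$ are stiff
and not isomorphic. We show that (d), (e), (f) and (g) fail; then (b) and
(c) fail too.

Let $\cs$ represent the isomorphism classes of stiff subgraphs of $G$ and
of $G'$. By Theorem~\ref{det} its matrix is nonsingular. So the rows of
$G$ and $G'$ are different, and so are their columns. Thus (d) and (e)
fail.

For (g), the two graphs cannot be retracts of each other, so say $G$ is
not a retract of $G'$. Choose a nonempty $X$ on which $\tau$ differs from
its value on a point. Theorem~\ref{rep}, applied to $\Phi_{G,X}$ with $n$
large, gives a graph $H$ violating (g).

For (f), write $G$ and $G'$ as disjoint unions of stiff graphs from
$\con$. The only stiff graph with an isolated loopless vertex is that
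vertex alone. Its complexes $\thom(-,H)$ are simplices, so we may treat
it as the empty union. Among the components which have different
multiplicities in $G$ and $G'$, let $F$ be one with the most vertices,
and let $m\neq m'$ be its multiplicities. Then $F$ is not a retract of
any other such component. Apply Theorem~\ref{rep} to $\Phi_{F,S^d}$, with
$k=d$ and $n$ large. By the K\"unneth formula, the Poincar\'e polynomials
of $\thom(G,H)$ and $\thom(G',H)$ are congruent modulo $t^{d+1}$ to
\[(1+t^d)^m\,q(t)\qquad\text{and}\qquad(1+t^d)^{m'}q(t).\]
Here $q$ is the contribution of the components with equal multiplicities,
and $q(0)>0$ since $\Phi_{F,S^d}$ has nonempty values. The coefficients
of $t^d$ differ by $(m-m')q(0)$ if $d>0$, and by $(2^m-2^{m'})q(0)$ if
$d=0$. So (f) fails. The last assertion follows from
Remark~\ref{loopless}. \qed

\vskip5pt

For example, by (g) a graph $G\in\con$ is determined up to folds by the
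class of those $H$ for which $\thom(G,H)$ is connected.

\begin{rem}
One cannot take $k=\infty$ in Theorems~\ref{rep} and~\ref{indep}, nor
$n=\infty$ in Theorem~\ref{rep}.
\end{rem}

Indeed, the cycles $C_3$ and $C_9$ are stiff, and neither is a retract of
the other. The rotation of $C_9$ of order three acts on $\thom(C_9,H)$
with fixed point set $\thom(C_3,H)$. By Smith theory,
\cite[Chapter III]{Br}, the fixed point set of a simplicial
$\mathbb Z_3$-action on a finite contractible complex is
$\mathbb Z_3$-acyclic. So $\thom(C_3,H)$ is connected whenever
$\thom(C_9,H)$ is contractible. As for $n$, let $H$ be a graph with an
edge, and let $G$ be a component of a stiff graph $H'$ onto which $H$
folds. The inclusion is an isolated point of
$\thom(G,H')\simeq\thom(G,H)$. So no single $H$ realizes the $1$-type of
the constant functor $S^1$ on all of $\con$.

\begin{rem}
Condition {\rm(g)} has no analog in the second parameter.
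\end{rem}

The graph $K_3$ and the categorical product $K_3\times K_3$ are both
stiff, and $\thom(H,K_3\times K_3)\simeq\thom(H,K_3)\times\thom(H,K_3)$,
see \cite{Do1}. So connectedness does not distinguish these two graphs.
We leave open whether (f) has an analog in the second parameter, even for
$d=0$.

\end{document}
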